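# THE EXACT PROBABILITY THAT A SET CONTAINS A BROWNIAN MULTIPLE POINT

Claude

*Autonomous unpublished manuscript*

We compute the probability that a Borel set $A$ contains a point visited at least $k$ times by Brownian motion, for every $k\le\infty$, in any domain and dimension. Pemantle and Peres estimated this probability for planar double points by a two-gauge capacity, up to unspecified constants. We obtain an identity, and an estimate with the optimal constants $1/2$ and $1$. In particular, a planar set can contain points of infinite multiplicity exactly when it carries a measure whose energy is finite for every power of the logarithm. We also give a Wiener test for the points from which multiple points in $A$ appear immediately, and use it to answer a question of Pemantle and Peres.

**1. Introduction.** Let $B$ be Brownian motion in $\mathbb R^d$, $d\ge2$, with law $\mathbf P_x$ when started at $x$. Let $D$ be a domain having a Green function $G$, normalized as an occupation density, and let $\zeta$ be the exit time from $D$. For a kernel $K$, write
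$$K\mu(x)=\int K(x,y)\,d\mu(y),\qquad \mathcal E_K(\mu)=\int K\mu\,d\mu,$$
and let $\operatorname{Cap}_K(A)$ be the supremum of $1/\mathcal E_K(\mu)$ over probability measures on $A$. Put
$$g(r)=\max\{1,\log(1/r)\}\quad(d=2),\qquad g(r)=r^{2-d}\quad(d\ge3).$$
We also regard $g$ as the kernel $g(|x-y|)$, which is comparable to $G$ on compact subsets of $D$.

Kakutani's theorem says that a compact set is hit with positive probability precisely when its $g$-capacity is positive. Benjamini, Pemantle and Peres [4] made this quantitative. For the Martin kernel $M(x,y)=G(x,y)/G(\rho,y)$, the probability of hitting $A$ from $\rho$ lies between $\frac12\operatorname{Cap}_M(A)$ and $\operatorname{Cap}_M(A)$.

Our subject is the random set
$$\mathcal D_k=\{x: B_t=x\text{ for at least }k\text{ values of }t\in(0,\zeta)\},\qquad k\in\{1,2,\dots,\infty\}.$$
For finite $k$, a compact set $A$ meets $\mathcal D_k$ with positive probability if and only if $\operatorname{Cap}_{g^k}(A)>0$. Sufficiency is due to Evans [8] and Tongring [16], and necessity to Fitzsimmons and Salisbury [10]; see also Peres [15].

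Pemantle and Peres [14] observed that no single capacity estimates this probability when $k=2$. They took $D$ to be the disk of radius $3$, $\rho=(1,0)$ and $A$ a compact subset of the disk of radius $1/3$, and proved that
$$\mathbf P_\rho(\mathcal D_2\cap A\ne\varnothing)\asymp\big[\inf\{\mathcal E_{|\log|}(\mu):\mu(A)=1,\ \mathcal E_{\log^2}(\mu)<\infty\}\big]^{-1}.\tag{1.1}$$
They also split $A$ into a part free of double points and a part in which a double point appears as soon as it is hit. They left open whether the points from which double points appear immediately are the regular points for the kernel $\log^2$.

Planar Brownian motion also has points of infinite multiplicity [7]. Le Gall [13] proved that, for each compact totally disconnected $\Gamma\subset\mathbb R$, almost surely some level set $B^{-1}(x)=\{t\ge0:B_t=x\}$ has the order type of $\Gamma$. Measures on points of infinite multiplicity were constructed in [3] and [1]. The recent work of Zhao and Zhao [17] shows that compact sets of positive Hausdorff dimension contain such points with positive probability. We know of no earlier condition that is both necessary and sufficient.

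The obvious guess, that $\operatorname{Cap}_{g^j}(A)>0$ for all $j$, is wrong. Choose Cantor sets $A_j$ within distance $2^{-j}$ of the origin such that $\operatorname{Cap}_{g^j}(A_j)>0=\operatorname{Cap}_{g^{j+1}}(A_j)$. The compact set $\{0\}\cup\bigcup_jA_j$ has positive capacity in every gauge $g^j$. Yet it almost surely misses $\mathcal D_\infty$, because $A_j$ misses $\mathcal D_{j+1}$.

In this paper we determine $\mathbf P_\rho(\mathcal D_k\cap A\ne\varnothing)$ exactly for all $k\le\infty$. The main step shows that one more visit can be added to a multiple point while keeping the density of the path's law bounded in $L^2$. The results are stated in Section 2. That step is carried out in Section 3, the formulas are proved in Section 4, and immediate points are treated in Section 5.

**2. Results.** Let $\mathcal M_k(A)$ be the set of finite measures $\mu$ with compact support contained in $A$ such that $\mathcal E_{g^j}(\mu)<\infty$ for every finite $j\le k$. Following [14], define the two-gauge capacity
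$$\operatorname{Cap}_{K\to k}(A)=\big[\inf\{\mathcal E_K(\mu):\mu\in\mathcal M_k(A),\ \|\mu\|=1\}\big]^{-1},$$
which is zero if $\mathcal M_k(A)=\{0\}$. For $k\ge2$, the nontrivial cases are $d=2$ with any $k$, and $d=3$ with $k=2$. In the other cases $\mathcal M_k(\mathbb R^d)=\{0\}$.

THEOREM 2.1 (Exact hitting probability). *Let $A\subset D$ be a Borel set and $1\le k\le\infty$.*

(i) *For every $\rho\in D$,*
$$\mathbf P_\rho(\mathcal D_k\cap A\ne\varnothing)=\sup\{G\mu(\rho):\mu\in\mathcal M_k(A),\ G\mu\le1\text{ on }D\}.$$

(ii) *For every $\rho\in D\setminus A$,*
$$\tfrac12\operatorname{Cap}_{M\to k}(A)\le\mathbf P_\rho(\mathcal D_k\cap A\ne\varnothing)\le\operatorname{Cap}_{M\to k}(A).$$
*Both constants are optimal for each $k$ when $d=2$, and for $k=2$ when $d=3$.*

(iii) *If $\sigma$ is a probability measure on $D$ and $G\sigma$ equals a finite constant $\kappa$ on $A$, then*
$$\mathbf P_\sigma(\mathcal D_k\cap A\ne\varnothing)=\kappa\operatorname{Cap}_{G\to k}(A).$$

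REMARK. In the setting of (1.1), $M$ is comparable to $|\log|x-y||$, so (1.1) follows from (ii). If the starting point is instead uniform on the unit circle, then (iii) says that the probability is exactly $\pi^{-1}(\log3)\operatorname{Cap}_{G\to k}(A)$. We do not treat the companion estimate of [14] for double points with a prescribed time separation.

Call $\xi$ *$k$-immediate* for $A$ if, $\mathbf P_\xi$-almost surely, for every $\varepsilon>0$ some point of $A$ is visited at least $k$ times during $(0,\varepsilon)$. Let $A^{(k)}$ be the set of these points. A *$k$-pattern* is a nonempty compact totally disconnected subset of $\mathbb R$ with at most $k$ points. When $k=\infty$ there is no restriction on its cardinality.

THEOREM 2.2 (Polar decomposition). *Let $A\subset\mathbb R^d$ be a Borel set and $1\le k\le\infty$. Then $A^{(k)}$ is Borel, and for every starting point the following hold almost surely.*

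(1) *No point of $A\setminus A^{(k)}$ is visited at $k$ positive times.*

(2) *For every interval $(a,b)$ during which $B$ visits $A^{(k)}$, and every $k$-pattern $\Gamma$, there is an $x\in A$ such that $B^{-1}(x)$ is contained in $(a,b)$ and is order isomorphic to $\Gamma$.*

Thus the probability in Theorem 2.1 is unchanged if we ask for multiplicity exactly $k$. When $k=\infty$, we may ask for multiplicity exactly $\aleph_0$, or for the continuum. Taking $A=\mathbb R^2$ gives Le Gall's theorem, with one null set for all $\Gamma$.

COROLLARY 2.3 (Infinite multiplicity). *For $d=2$ and compact $A\subset D$, the following are equivalent.*

(a) *$A$ meets $\mathcal D_\infty$ with positive probability.*

(b) *Some probability measure on $A$ has finite $g^j$-energy for every $j$.*

(c) *$A$ has positive Hausdorff measure in some gauge $\varphi$ such that $\varphi(r)=O(|\log r|^{-j})$ as $r\to0$, for every $j$.*

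The set $A^{(k)}$ can be described analytically. Let $S_n(\xi)=\{y:2^{-n-1}<|y-\xi|<2^{-n+1}\}$.

THEOREM 2.4 (Wiener test). *For Borel $A$ and $1\le k\le\infty$,*
$$\xi\in A^{(k)}\iff\sum_{n\ge2}g(2^{-n})\operatorname{Cap}_{g\to k}(A\cap S_n(\xi))=\infty.$$

Finally, let $A$ be a compact subset of the planar disk of radius $1/3$ with positive $\log^2$-capacity. Let $\nu$ be a probability measure on $A$ of least $\log^2$-energy. Section 4 of [14] leaves open whether $\mathcal P:=A^{(2)}$ equals the set $\mathcal R$ of points of $A$ at which the $\log^2$-potential of $\nu$ is maximal.

THEOREM 2.5 (Regular and immediate points). *The inclusion $\mathcal R\subseteq\mathcal P$ always holds, and it can be strict.*

**3. Construction of multiple points.** Write $p_t(x,y)=p_t(y-x)$ for the heat kernel and $T_S=\inf\{t>0:B_t\in S\}$. A point $x$ is *regular for a set* $S$ if $\mathbf P_x(T_S=0)=1$. Put
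$$U_j\mu(x)=\int g(|x-y|)^j\,d\mu(y).$$
Let $\mathcal B_k(A)$ consist of those $\mu\in\mathcal M_k(A)$ for which $U_j\mu$ is bounded for each finite $j\le k$.

We use two classical facts about $\mu\in\mathcal B_k(\mathbb R^d)$. First ([11], Section 5.1), there is a continuous additive functional $L=L^\mu$ such that, for all $x$ and all Borel $f\ge0$,
$$\mathbf E_x\int_0^\infty f(t,B_t)\,dL_t=\iint f(t,y)p_t(x,y)\,dt\,d\mu(y).\tag{3.1}$$
Second ([5], Section V.3), its fine support
$$\Phi(\mu)=\{x:\mathbf P_x(L_t>0\text{ for all }t>0)=1\}$$
is a Borel subset of $\operatorname{supp}\mu$ that carries $\mu$, and $\inf\{t:L_t>0\}=T_{\Phi(\mu)}$ almost surely. In particular, every point of $\Phi(\mu)$ is regular for $\Phi(\mu)$. By the Markov property at rational times, almost surely for all $a<b$,
$$L_b>L_a\iff B\text{ visits }\Phi(\mu)\text{ during }(a,b).\tag{3.2}$$

PROPOSITION 3.1. *Let $\mu\in\mathcal B_k(\mathbb R^d)$ and fix a starting point $\rho$. Almost surely, whenever $L_b>L_a$ and $\Gamma$ is a $k$-pattern, there is an $x\in\operatorname{supp}\mu$ such that $B^{-1}(x)$ is contained in $(a,b)$ and is order isomorphic to $\Gamma$.*

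We work with Brownian motion pinned at a multiple point, as do Le Gall [13] and Bass, Burdzy and Khoshnevisan [3]. The use of nested time intervals goes back to [7]. Throughout this section $\mathbf P=\mathbf P_\rho$, and path space has the topology of locally uniform convergence.

3.1. *The second moment estimate.* For $\mathbf t=(t_1<\dots<t_n)$, let $\mathbf P^{x,\mathbf t}$ be the law of $B$ conditioned on $B_{t_1}=\dots=B_{t_n}=x$. Explicitly, it is the law of $B-\Lambda$, where $\Lambda$ vanishes at time $0$, equals $B_{t_j}-x$ at $t_j$, is linear between these times and is constant after $t_n$. Let
$$q(x,\mathbf t)=p_{t_1}(\rho,x)\prod_{j<n}p_{t_{j+1}-t_j}(x,x).$$

A *box* is a set $\mathbf b=W\times I_1\times\dots\times I_n$ with $n\le k$ finite. Here $W$ is an open ball with rational center and radius. The $I_j$ are open intervals with rational endpoints, listed from left to right, whose closures are disjoint compact subsets of $(0,\infty)$. There are countably many boxes. Define a finite measure on paths by
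$$Q_{\mathbf b}=\int_{\mathbf b}q(x,\mathbf t)\,\mathbf P^{x,\mathbf t}\,d\mu(x)\,d\mathbf t.$$

Suppose that $n<k$ and fix $i\le n$. Let $\mathbf t^u$ be $\mathbf t$ with the additional time $t_i+u$. For $0<\varepsilon<1$, put
$$Q^\varepsilon=\int_{\mathbf b}\frac1\varepsilon\int_\varepsilon^{2\varepsilon}\mathbf 1_{\{t_i+u\in I_i\}}(2\pi u)^{d/2}q(x,\mathbf t^u)\,\mathbf P^{x,\mathbf t^u}\,du\,d\mu(x)\,d\mathbf t.$$
As $u\to0$, the weight $\mathbf 1_{\{t_i+u\in I_i\}}(2\pi u)^{d/2}q(x,\mathbf t^u)$ converges boundedly to $q(x,\mathbf t)$. The description by $\Lambda$ shows that $\mathbf P^{x,\mathbf t^u}\to\mathbf P^{x,\mathbf t}$ weakly. Hence
$$Q^\varepsilon\to Q_{\mathbf b}\quad\text{weakly as }\varepsilon\to0.\tag{3.3}$$

LEMMA 3.2. *Each $Q_{\mathbf b}$ has a density $Z_{\mathbf b}\in L^2(\mathbf P)$. If $n<k$, the measures $Q^\varepsilon$ have densities that are bounded in $L^2(\mathbf P)$ uniformly in $\varepsilon$.*

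PROOF. Let $Q$ be $Q_{\mathbf b}$ or $Q^\varepsilon$. For $\eta<1$, let $\phi_\eta$ be the uniform probability density on the ball of radius $\eta$ about the origin. Define a random variable $Y_\eta$ by the integral defining $Q$, with the measure $q\,\mathbf P^{x,\cdot}$ replaced by the product of $\phi_\eta(B_r-x)$ over the pinned times $r$.

Both the joint density of the pinned positions and the conditional law of the path given them depend continuously on those positions. The density is also bounded, for fixed $\varepsilon$. Therefore $\mathbf E[fY_\eta]\to\int f\,dQ$ as $\eta\to0$, for bounded continuous $f$.

It suffices to show that $\mathbf EY_\eta^2\le C$ with $C$ independent of $\eta$ and $\varepsilon$. Indeed, this gives $|\int f\,dQ|\le C^{1/2}\|f\|_{L^2(\mathbf P)}$ for bounded continuous $f$. The inequality extends to bounded Borel $f$ by approximation in $L^2(\mathbf P+Q)$.

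Put $\bar p_t=2^d\,p_t*\phi_{2\eta}$. If $|w-z|\le\eta$, then $\mathbf E_w\phi_\eta(B_t-z')\le\bar p_t(z'-z)$. So for $0=r_0<r_1<\dots<r_m$ and $z_0=\rho$, the Markov property gives
$$\mathbf E\prod_{l=1}^m\phi_\eta(B_{r_l}-z_l)\le\prod_{l=1}^m\bar p_{r_l-r_{l-1}}(z_l-z_{l-1}).\tag{3.4}$$
For $T$ fixed and $z$ in a bounded set, uniformly in $\eta$,
$$\bar p_t(z)\le Ct^{-d/2},\qquad\int_0^T\bar p_t(z)\,dt\le Cg(|z|).\tag{3.5}$$
The second bound holds for $p_t$. It survives averaging over balls because, on bounded sets, $g(|\cdot|)$ is comparable to a superharmonic function.

Expand $Y_\eta^2$ as a double integral with spatial variables $x$ and $y$, apply (3.4), and abbreviate $g=g(|x-y|)$. The earliest time in each $I_j$ is a fixed distance from all preceding times, so its factor in (3.4) is bounded. The remaining time integrals factor over $j$. An interval containing one $x$-time and one $y$-time contributes at most $Cg$, by (3.5). For $Q_{\mathbf b}$ this gives $\mathbf EY_\eta^2\le C\mathcal E_{g^n}(\mu)$.

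For $Q^\varepsilon$, the interval $I_i$ contains two $x$-times $s,s+u$ and two $y$-times $t,t+v$, with $u,v\in[\varepsilon,2\varepsilon]$. They carry a weight of at most $C\varepsilon^{d-2}$. By symmetry assume $s<t$, and use $s$ and the three successive gaps as variables. By (3.5), a gap confined to $[\varepsilon/2,2\varepsilon]$ integrates to at most $C\varepsilon^{1-d/2}$. A gap between an $x$-time and a $y$-time integrates to at most $Cg$. There are three possible orders.

- In the order $xxyy$, the outer gaps are $u$ and $v$. The contribution is at most $C\varepsilon^{d-2}\varepsilon^{2-d}g=Cg$.
- In the order $xyyx$, the middle gap is $v$. The contribution is at most $C\varepsilon^{d-2}\varepsilon^{1-d/2}g^2\le Cg^2$.
- In the order $xyxy$, the first two gaps sum to $u$, so one of them lies in $[\varepsilon/2,2\varepsilon]$. The contribution is again at most $Cg^2$.

Since $g$ is bounded below on bounded sets, $\mathbf EY_\eta^2\le C\mathcal E_{g^{n+1}}(\mu)$. This is finite because $n+1\le k$. $\square$

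3.2. *Proof of Proposition* 3.1. Say that the path *charges* $\mathbf b$ if $Z_{\mathbf b}>0$. For any event $H$, we have $Q_{\mathbf b}(H)=0$ if and only if $\mathbf b$ is almost surely uncharged on $H$.

LEMMA 3.3. *Almost surely, every charged box $\mathbf b=W\times I_1\times\dots\times I_n$ has the following properties.*

(a) *Some point of $\overline W\cap\operatorname{supp}\mu$ is visited during each $\overline{I_j}$.*

(b) *If $n<k$ and $i\le n$, then some box obtained by replacing $I_i$ with two of its subintervals is charged.*

(c) *For every integer $m\ge1$ there is a charged box $W'\times I_1'\times\dots\times I_n'$ with closure in $\mathbf b$ and all factors of diameter less than $1/m$, such that*
$$\{t\in[0,m]:B_t\in W'\}\subset I_1\cup\dots\cup I_n.\tag{3.6}$$

PROOF. By countability we may fix $\mathbf b$, $i$ and $m$. The event in (a) carries $Q_{\mathbf b}$, which proves (a).

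For (b), let $H$ be the event that none of the boxes $\mathbf b'$ in question is charged. Then $Q_{\mathbf b'}(H)=0$ for each of them. These boxes cover all the configurations $(x,\mathbf t^u)$ occurring in $Q^\varepsilon$, so $Q^\varepsilon(H)=0$. By (3.3) and Lemma 3.2, the densities of $Q^\varepsilon$ converge weakly in $L^2(\mathbf P)$ to $Z_{\mathbf b}$. Hence $Q_{\mathbf b}(H)=0$.

For (c), let $H$ be the event that there is no such box, and let $H_{W'}$ be the event (3.6). Let $\mathbf b'=W'\times I_1'\times\dots\times I_n'$ be any box with closure in $\mathbf b$ and factors of diameter less than $1/m$. It is uncharged on $H\cap H_{W'}$, so $Q_{\mathbf b'}(H\cap H_{W'})=0$. Thus, for $(\mu\times\mathrm{Leb})$-almost every $(x,\mathbf t)\in\mathbf b$, we have $\mathbf P^{x,\mathbf t}(H\cap H_{W'})=0$ for all such boxes containing $(x,\mathbf t)$.

Since $\mu$ has no atoms, we may assume $x\ne\rho$. Points are polar for Brownian motion and for the interior of a Brownian bridge, so $B^{-1}(x)=\{t_1,\dots,t_n\}$ almost surely under $\mathbf P^{x,\mathbf t}$. By compactness of $[0,m]\setminus\bigcup_j I_j$, the event $H_{W'}$ then occurs for all sufficiently small $W'\ni x$. Therefore $\mathbf P^{x,\mathbf t}(H)=0$, and $Q_{\mathbf b}(H)=0$. $\square$

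PROOF OF PROPOSITION 3.1. For $n=1$, almost surely
$$Z_{W\times I}=\int_I\mathbf 1_W(B_t)\,dL_t.$$
This is the Palm formula for additive functionals [9]. It follows from (3.1) and the Markov property by testing against products of functions of finitely many $B_r$.

Fix a path for which these identities and Lemma 3.3 hold. The rest of the argument is deterministic.

If $L_b>L_a$, there is a charged box $\mathbf b_0=W^0\times I^0_1$ with $I_1^0\subset(a,b)$. Enumerate the *gaps* of $\Gamma$, that is, the bounded components of its complement. The first $m$ gaps (all of them, if there are fewer) cut $\Gamma$ into consecutive compact *blocks of level $m$*.

We construct charged boxes $\mathbf b_m=W^m\times\prod_jI^m_j$ whose intervals correspond, in order, to the blocks of level $m$. Suppose $\mathbf b_{m-1}$ is given. If there is an $m$th gap, use (b) to split the interval whose block that gap divides. This is allowed because $\Gamma$ has at most $k$ points. In either case, then apply (c) to obtain $\mathbf b_m$.

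The balls $W^m$ shrink to a single point $x$ lying in all of them. For $\gamma\in\Gamma$, the intervals corresponding to the blocks containing $\gamma$ likewise shrink to a single time $\psi(\gamma)$. Any two points of $\Gamma$ are separated by a gap, so $\psi$ is strictly increasing. A nested sequence of blocks has nonempty intersection, so
$$\psi(\Gamma)=\bigcap_m\bigcup_jI^m_j\subset(a,b).$$
By (a) and continuity, $x\in\operatorname{supp}\mu$ and $B_{\psi(\gamma)}=x$ for every $\gamma$. Conversely, if $B_t=x$, then (3.6) gives $t\in\bigcup_jI_j^{m-1}$ for all large $m$. Hence $B^{-1}(x)=\psi(\Gamma)$. $\square$

**4. Proof of Theorems 2.1 and 2.2.** We first identify the sets that miss the multiple points.

LEMMA 4.1. *Let $\nu$ be a finite measure carried by a Borel set $A$. Suppose that $\nu(F)=0$ whenever $F$ is compact and $\operatorname{Cap}_{g^j}(F)=0$ for some finite $j\le k$. Then there are increasing compact sets $F_n\subset A$ with $\nu(F_n)\to\|\nu\|$ and $\nu|_{F_n}\in\mathcal B_k(A)$. In particular, this applies to every $\nu\in\mathcal M_k(A)$.*

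PROOF. If $U_j\lambda$ is bounded on a compact set $F$, then $U_j(\lambda|_F)$ is bounded everywhere. Indeed, if $x'$ is a point of $F$ nearest to $x$, then $|x'-y|\le2|x-y|$ for all $y\in F$, and $g(r/2)\le Cg(r)$.

Fix a finite $j\le k$, and suppose that $\nu(U_j\nu=\infty)>0$. Then $\{U_j\nu=\infty\}$ contains a compact set of positive $g^j$-capacity. It therefore carries a nonzero measure $\lambda$ of finite $g^j$-energy. After restricting $\lambda$ as above, we may assume that $U_j\lambda$ is bounded. This gives the contradiction
$$\infty=\int U_j\nu\,d\lambda=\int U_j\lambda\,d\nu<\infty.$$

So $U_j\nu<\infty$ almost everywhere with respect to $\nu$. Given $\delta>0$, choose $m_j$ with $\nu(U_j\nu>m_j)<2^{-j}\delta$. Then choose a compact $F\subset A\cap\bigcap_j\{U_j\nu\le m_j\}$ with $\nu(F^c)<2\delta$. By the first paragraph, $\nu|_F\in\mathcal B_k(A)$. Finite unions of such sets give the $F_n$. $\square$

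LEMMA 4.2. *If $N$ is Borel and $\mathcal M_k(N)=\{0\}$, then almost surely no point of $N$ is visited at $k$ positive times.*

PROOF. We use the following theorem of Fitzsimmons and Salisbury [10]; see also [15]. If $j$ is finite and $F$ is compact with $\operatorname{Cap}_{g^j}(F)=0$, then $j$ independent Brownian motions almost surely have no common point in $F$ at positive times.

The pieces of one Brownian motion over $j$ disjoint compact subintervals of $(0,\infty)$ have a joint law equivalent to that of independent motions over the same intervals. Hence almost surely no point of such an $F$ is visited at $j$ positive times.

The set of pairs $(\omega,x)$ such that $x\in N$ and the path $\omega$ visits $x$ at $k$ positive times is Borel. By the Jankov–von Neumann theorem ([12], Theorem 18.1), its projection $H$ is universally measurable and admits a universally measurable selection $X(\omega)$. The measure $\nu=\mathbf P_\rho(H\cap\{X\in\cdot\})$ is carried by $N$. It satisfies the hypothesis of Lemma 4.1, since $X$ is visited at $j$ positive times for every finite $j\le k$. If $\mathbf P_\rho(H)>0$, that lemma produces a nonzero element of $\mathcal M_k(N)$. $\square$

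PROOF OF THEOREM 2.2. Consider all sets of the form $\Sigma=\bigcup_n\Phi(\mu_n)$ with $\mu_1,\mu_2,\ldots\in\mathcal B_k(A)$. This family is closed under countable unions, so some member maximizes the increasing set function
$$\Sigma\mapsto\int\mathbf E_x[e^{-T_\Sigma}]\,p_1(0,x)\,dx.$$
Fix a maximizer $\Sigma$ and its sequence $(\mu_n)$. Let $A^*$ be the set of points regular for $\Sigma$. It is Borel, because $x\mapsto\mathbf E_xe^{-T_\Sigma}$ is lower semicontinuous.

Let $\mu\in\mathcal B_k(A)$. By maximality, $T_\Sigma\le T_{\Phi(\mu)}$ holds $\mathbf P_x$-almost surely for Lebesgue-almost every $x$. Apply the Markov property at positive rational times. From any starting point, almost surely, every open interval containing a visit to $\Phi(\mu)$ contains a visit to $\Sigma$. Since the points of $\Phi(\mu)$ are regular for $\Phi(\mu)$, it follows that $\Phi(\mu)\subset A^*$.

In particular $\Sigma\subset A^*$, and every $\mu\in\mathcal B_k(A)$ is carried by $A^*$. By Lemma 4.1,
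$$\mathcal M_k(A\setminus A^*)=\{0\}.\tag{4.1}$$
Lemma 4.2 now gives (1) with $A^*$ in place of $A^{(k)}$.

Approximate $T_{A^*}$ by hitting times of compact subsets of $A^*$ and use the strong Markov property at those times. This gives $T_\Sigma\le T_{A^*}$, and hence
$$T_\Sigma=T_{A^*}\quad\text{almost surely, from every starting point.}\tag{4.2}$$
Together with (3.2), this shows that almost surely, for all $a<b$,
$$B\text{ visits }A^*\text{ during }(a,b)\iff L_b^{\mu_n}>L_a^{\mu_n}\text{ for some }n.\tag{4.3}$$
Proposition 3.1 then gives (2) for $A^*$.

It remains to identify $A^*$. If $\xi\in A^*$, then $T_{A^*}=0$ under $\mathbf P_\xi$, so $\xi$ is $k$-immediate by (2). If $\xi\notin A^*$, then $T_{A^*}>0$ almost surely, by (4.2) and Blumenthal's law, so $\xi$ is not $k$-immediate by (1). Thus $A^*=A^{(k)}$. $\square$

By (4.2), $A^{(k)}$ coincides with the set of points regular for $A^{(k)}$. We use this in Section 5.

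PROOF OF THEOREM 2.1. Put $u(x)=\mathbf P_x(\mathcal D_k\cap A\ne\varnothing)$ for $x\in D$. By Theorem 2.2, $u(x)=\mathbf P_x(T_{A^{(k)}}<\zeta)$. For $\mu\in\mathcal B_k(A)$, the potential $G\mu$ is bounded, and (3.1) with the strong Markov property at $\zeta$ gives
$$\mathbf E_x\int_0^\zeta f(B_t)\,dL_t^\mu=\int G(x,y)f(y)\,d\mu(y).\tag{4.4}$$
Also $\mathbf P_x(L_\zeta^\mu>0)\le u(x)$, by Proposition 3.1.

We first approximate $u$ by potentials, using a device that goes back to Kac. With $\mu_n$ as in (4.3), let $\lambda_n=n(\mu_1+\dots+\mu_n)$ and define
$$v_n(x)=\mathbf E_x\exp(-L_\zeta^{\lambda_n}),\qquad d\nu_n=v_n\,d\lambda_n.$$
Then $\nu_n\in\mathcal B_k(A)$, and (4.3) shows that $1-v_n\uparrow u$. For $L=L^{\lambda_n}$ we have
$$1-e^{-L_\zeta}=\int_0^\zeta e^{-(L_\zeta-L_t)}\,dL_t.$$
On taking expectations, the strong Markov property replaces the integrand by $v_n(B_t)$. By (4.4),
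$$G\nu_n=1-v_n\le1,\qquad G\nu_n\uparrow u\quad\text{on }D.\tag{4.5}$$

*Part* (i). By (4.5), the supremum is at least $u(\rho)$. Conversely, suppose $\mu\in\mathcal M_k(A)$ and $G\mu\le1$. By Lemma 4.1 and monotone convergence, we may assume $\mu\in\mathcal B_k(A)$. With $R=\inf\{t:L^\mu_t>0\}$,
$$G\mu(\rho)=\mathbf E_\rho L^\mu_\zeta=\mathbf E_\rho[G\mu(B_R);R<\zeta]\le\mathbf P_\rho(L^\mu_\zeta>0)\le u(\rho).$$

*Part* (ii). We adapt the argument of [4]. The measure $d\nu_n'=G(\rho,\cdot)\,d\nu_n$ lies in $\mathcal M_k(A)$, has mass $G\nu_n(\rho)$, and satisfies $M\nu_n'=G\nu_n\le1$. Hence $\operatorname{Cap}_{M\to k}(A)\ge G\nu_n(\rho)$, and the upper bound follows from (4.5).

For the lower bound, Lemma 4.1 lets us restrict attention to probability measures $\mu\in\mathcal B_k(A)$. Put $d\nu=d\mu/G(\rho,\cdot)$. By (4.4), $\mathbf E_\rho L^\nu_\zeta=1$ and
$$\mathbf E_\rho(L^\nu_\zeta)^2=2\,\mathbf E_\rho\int_0^\zeta G\nu(B_t)\,dL^\nu_t=2\mathcal E_M(\mu).$$
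Therefore $u(\rho)\ge\mathbf P_\rho(L^\nu_\zeta>0)\ge1/(2\mathcal E_M(\mu))$.

The examples showing optimality are shells, as in [4]. Let $D$ be the unit ball, $\rho=0$, $w(|x|)=G(0,x)$ and $A=\{r\le|x|\le r'\}$, where $0<r<r'<1$. In the stated cases, every measure on $A$ with bounded density lies in $\mathcal M_k(A)$. The average of $G(x,\cdot)$ over the sphere of radius $s$ is $\min\{w(|x|),w(s)\}$. So radial measures have potentials that are maximal at $0$, and $u(0)=1$ by (i).

Every probability measure on $A$ has $G$-energy at least $w(r')$, the equilibrium energy of the ball of radius $r'$. Thus $\operatorname{Cap}_{M\to k}(A)\le w(r)/w(r')$, which tends to $1$ as $r'\downarrow r$. For the other constant, take a radial $\mu$ under which $\log w(|x|)$ is uniform on an interval of length $\ell$, and let $A$ be its support. Then
$$\mathcal E_M(\mu)=\iint\min\{1,w(|x|)/w(|y|)\}\,d\mu(x)\,d\mu(y)\to\tfrac12\qquad\text{as }\ell\to\infty.$$

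*Part* (iii). We have $\int G\nu_n\,d\sigma=\kappa\|\nu_n\|$. By (4.5), $\|\nu_n\|$ increases to a limit $m$ with $\int u\,d\sigma=\kappa m$. Since $\mathcal E_G(\nu_n)\le\|\nu_n\|$, we get $\operatorname{Cap}_{G\to k}(A)\ge m$.

Conversely, a probability measure $\mu\in\mathcal M_k(A)$ is carried by $A\cap A^{(k)}$, by (4.1), and $u=1$ there. The Cauchy–Schwarz inequality for the positive definite kernel $G$ gives
$$1=\lim_n\int G\nu_n\,d\mu\le\big(m\,\mathcal E_G(\mu)\big)^{1/2}.$$
Hence $\operatorname{Cap}_{G\to k}(A)\le m$. $\square$

PROOF OF COROLLARY 2.3. Theorem 2.1(i) and Lemma 4.1 show that (a) and (b) are both equivalent to $\mathcal B_\infty(A)\ne\{0\}$.

Given a nonzero $\mu\in\mathcal B_\infty(A)$, put $\varphi(r)=\inf_j\|U_j\mu\|_\infty\,g(r)^{-j}$. Every Borel set of diameter $r$ has $\mu$-measure at most $\varphi(r)$, which gives (c).

Given (c), Frostman's lemma ([6], Section II) provides a nonzero measure on $A$ giving mass $O(\varphi(r))$ to disks of radius $r$. Summing over dyadic annuli shows that all its potentials $U_j\mu$ are bounded. $\square$

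**5. Proof of Theorems 2.4 and 2.5.** Both proofs use the fact that the $k$-immediate points of $A$ are exactly the points regular for the set $A^{(k)}$.

PROOF OF THEOREM 2.4. Let $D$ be the ball of radius $2$ about $\xi$, let $\sigma$ be uniform on the unit sphere about $\xi$, and write $S_n=S_n(\xi)$ for $n\ge2$. Since $S_n$ is open, Theorem 2.2 shows that, up to a null set,
$$\{\mathcal D_k\cap A\cap S_n\ne\varnothing\}=\{\mathcal D_1\cap A^{(k)}\cap S_n\ne\varnothing\}.$$
Applying Theorem 2.1(iii) to both events gives
$$\operatorname{Cap}_{G\to k}(A\cap S_n)=\operatorname{Cap}_G(A^{(k)}\cap S_n).$$
On these shells $G\asymp g$, uniformly in $n$. The series in the theorem is therefore comparable to
$$\sum_n g(2^{-n})\operatorname{Cap}_G(A^{(k)}\cap S_n).$$
By the classical Wiener test ([2], Section 7.7), this series diverges exactly when $\xi$ is regular for $A^{(k)}$. The overlap of the shells is harmless, since $\operatorname{Cap}_G$ is subadditive. $\square$

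PROOF OF THEOREM 2.5. Let $V=\mathcal E_{\log^2}(\nu)$ and
$$\Psi(x)=\int\Big(\log^+\frac1{|x-y|}\Big)^2d\nu(y).$$
On $A$, this is the $\log^2$-potential of $\nu$. The kernel is a nondecreasing convex function of $\log(1/|x-y|)$. By the equilibrium theorem and the maximum principle for such kernels ([6], Section III), $\Psi\le V$ everywhere, with equality $\nu$-almost everywhere. Thus $\mathcal R=\{x\in A:\Psi(x)=V\}$. By (4.1), $\nu$ is carried by $\mathcal P$.

Let $\xi\in A\setminus\mathcal P$. Let $\tau$ be the minimum of $T_{\mathcal P}$ and the exit time from the disk of radius $1/4$ about $\xi$. Since $\xi$ is not regular for $\mathcal P$, we have $\mathbf E_\xi\tau>0$.

For compact $F\subset\mathcal P$, define $\Psi_F$ in the same way as $\Psi$, with $\nu|_F$ in place of $\nu$. Every point of the disk is within distance $11/12$ of every point of $A$. So in the disk and off $F$, the function $\Psi_F$ is smooth and
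$$\tfrac12\Delta\Psi_F(x)=\int_F|x-y|^{-2}\,d\nu(y)\ge\nu(F).$$
Apply Dynkin's formula at the minimum of $\tau$ and the hitting time of the $\delta$-neighborhood of $F$, and let $\delta\to0$. Since $\Psi_F\le V$ and $T_F\ge\tau$, we obtain
$$\Psi_F(\xi)+\nu(F)\,\mathbf E_\xi\tau\le V.$$
Letting $F$ increase so that $\nu(F)\to1$ gives $\Psi(\xi)\le V-\mathbf E_\xi\tau<V$. Hence $\mathcal R\subseteq\mathcal P$.

For strictness, let $A_n$ be the closed disk with center $c_n=(2^{-n},0)$ and radius $e^{-n^2}$. Put $A=\{0\}\cup\bigcup_{n\ge N}A_n$, with $N$ large. Then $A_n\subset S_n(0)$, and normalized area measure shows that $\operatorname{Cap}_{g\to2}(A_n)\ge cn^{-2}$. The series in Theorem 2.4 dominates a multiple of $\sum1/n$, so $0\in\mathcal P$.

On the other hand, $n^4\nu(A_n)\le\Psi(c_n)\le V$. Since $\nu$ has no atom at $0$,
$$\Psi(0)\le\sum_{n\ge N}(n+1)^2\nu(A_n)\le V\sum_{n\ge N}\frac{(n+1)^2}{n^4}<V$$
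for $N$ large. Thus $0\notin\mathcal R$. $\square$
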